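\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title{An explicit barrier for sublinear\\ elliptic equations in cone--like domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kondratiev, Liskevich, Moroz and Sobol determined the exponents $p<1$ for which
$-\Delta u=c|x|^{-s}u^p$ admits a positive supersolution in a cone--like domain of $\R^N$.
We give a short elementary proof of their theorem, for weak supersolutions and an arbitrary
cross--section. Nonexistence follows by comparison with one explicit barrier. The same computation
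covers the critical and the noncritical exponents, and both signs of $p$.
\end{abstract}

\section{Introduction}

This note concerns positive supersolutions of
\begin{equation}\label{eq}
-\Delta u=c|x|^{-s}u^p\quad\mbox{in }\ \C_\Omega^\rho:=\{r\omega:\ r>\rho,\ \omega\in\Omega\}\subset\R^N,
\end{equation}
where $N\ge2$, $p<1$, $s\in\R$ and $c,\rho>0$. The cross--section $\Omega$ is any nonempty connected open
subset of $S^{N-1}$; its boundary may be irregular or empty. A {\em positive supersolution} is a function
$u\in H^1_{loc}(\C_\Omega^\rho)$, positive almost everywhere, such that
\begin{equation}\label{weak}
\int\nabla u\cdot\nabla\varphi\,dx\ge c\int|x|^{-s}u^p\varphi\,dx
\quad\mbox{whenever }\ 0\le\varphi\in C_0^\infty(\C_\Omega^\rho).
\end{equation}
Such a function is superharmonic, so the mean value inequality bounds it away from zero on compact sets.
The {\em critical exponent} $p_\ast$ is the supremum of those $p<1$ for which a positive supersolution exists
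for some $\rho>0$, with $\sup\emptyset=-\infty$. Throughout, we write
$$\alpha:=\frac{2-s}{1-p},\qquad\mbox{so that}\quad \alpha p-s=\alpha-2.$$

\begin{remark}\label{scaling}
If $u$ is a positive supersolution in $\C_\Omega^\rho$ and $\tau>0$, then $\tau^{-\alpha}u(\tau x)$ is one in
$\C_\Omega^{\rho/\tau}$. We may therefore give $\rho$ any convenient value.
\end{remark}

Denote by $\lambda_1=\lambda_1(\Omega)$ the infimum of $\int|\nabla_\omega\zeta|^2/\int\zeta^2$ over nonzero
$\zeta\in C_0^\infty(\Omega)$, and by $\alpha_-\le0\le\alpha_+$ the two solutions $\gamma$ of
$\gamma(\gamma+N-2)=\lambda_1$. As in \cite{KLMS}, the theorems are stated for $\alpha_-<0$. This leaves
out only the exterior of a disc in $\R^2$, which we treat at the end.

For $p>1$ the corresponding problem is governed by $\alpha_-$; see Bandle and Levine \cite{BL}, Bandle and Ess\'en
\cite{BE}, and Berestycki, Capuzzo--Dolcetta and Nirenberg \cite{BCN}. Kondratiev, Liskevich, Moroz and Sobol
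\cite{KLMS} found that $\alpha_+$ produces a second threshold, in the range $p<1$. Their nonexistence proof has
two main parts. One extends the comparison principle of Ambrosetti, Brezis and Cerami \cite{ABC} by solving nonlinear
Dirichlet problems on an exhaustion and passing to the limit. The other is a shooting analysis of an Emden--Fowler
equation. Both distinguish $p<0$ from $0\le p<1$.

Later proofs cover more general equations. Liskevich, Lyakhova and Moroz \cite{LLM} allow a Hardy potential. They
set an a priori lower bound against Phragm\'en--Lindel\"of estimates, with further work at the critical exponent.
Moroz \cite{M} treats operators in divergence form. The method of Armstrong and Sirakov \cite{AS} allows general
nonlinearities. It uses a quantitative strong maximum principle and a form of the weak Harnack inequality to
follow the infimum of the ratio of $u$ to a homogeneous harmonic function from one annulus to the next.

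Our purpose is to prove the theorem of \cite{KLMS} without solving any auxiliary nonlinear problem and without
estimating $u$ at infinity. Beyond basic facts on Sobolev spaces, we use only the mean value inequality and the
principal eigenfunction of a smooth spherical domain.

\begin{theorem}[\cite{KLMS}]\label{Main}
Let $p<1$. Equation \eqref{eq} admits a positive supersolution if and only if $\alpha<\alpha_+$. Consequently
$$p_\ast=\min\Big\{1-\frac{2-s}{\alpha_+},\,1\Big\},$$
and when $-\infty<p_\ast<1$ there is no positive supersolution for $p=p_\ast$.
\end{theorem}

\begin{remark}
$(i)$ For $\alpha_+=0$ the formula is to be read as $p_\ast=-\infty$ if $s\le2$, and $p_\ast=1$ if $s>2$.

$(ii)$ The plan of forcing $u$ to be infinite by means of subsolutions with separated variables comes from
\cite{KLMS}. Our contribution is the explicit barrier \eqref{barrier}. Its formula replaces the shooting
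analysis. Its support is a compact subset of the cone even at the critical exponent, and this reduces
the comparison to the choice of one test function.

$(iii)$ The separate devices are familiar. Lemma \ref{compare} is a crude form of the sublinear comparison
principle, proved by Krasnosel'skii's method of the largest multiple \cite{K}; see also \cite{BK}.
Sets on which a supersolution stays within a fixed factor of its infimum are used in \cite{AS}.
The power $1/(1-p)$ serves to linearize the inequality in \cite{BK,GV}, and logarithmic corrections are customary
at critical exponents, as in \cite{AS2}.
\end{remark}

As observed in \cite{KLMS}, the Kelvin transform $\hat u(y)=|y|^{2-N}u(y/|y|^2)$ moves the problem to the vertex
of the cone. It is a bijection from the positive supersolutions of \eqref{eq} with $\rho=1$ onto those of
\begin{equation}\label{hat}
-\Delta\hat u=c|y|^{-\sigma}\hat u^p\quad\mbox{in }\ \{r\omega:\ 0<r<1,\ \omega\in\Omega\},
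\end{equation}
where $\sigma=N+2-p(N-2)-s$. Since $\frac{2-\sigma}{1-p}=2-N-\alpha$ and $\alpha_-=2-N-\alpha_+$,
Theorem \ref{Main} takes the following equivalent form.

\begin{theorem}[\cite{KLMS}]
Let $p<1$. Equation \eqref{hat} admits a positive supersolution if and only if $p<1-\frac{2-\sigma}{\alpha_-}$.
\end{theorem}

\section{Proof of Theorem \ref{Main}}

\paragraph{Existence.}
Suppose that $\alpha<\alpha_+$. Pick $\gamma\in(\alpha_-,\alpha_+)$ with $\gamma\ge\alpha$; then
$\mu:=\gamma(\gamma+N-2)<\lambda_1$. There are a number $\nu>\mu$ and a function $\psi\in H^1(\Omega)$ with
$$-\Delta_\omega\psi=\nu\psi,\qquad\psi\ge1\quad\mbox{in }\ \Omega.$$
Indeed, if $\lambda_1=0$, take $\nu=0$ and $\psi=1$. Otherwise take $\max\{\mu,0\}<\nu<\lambda_1$.
Then $-\Delta_\omega-\nu$ is coercive on $H_0^1(\Omega)$, so $-\Delta_\omega\chi-\nu\chi=\nu$ has a solution
$\chi\in H_0^1(\Omega)$. Testing with $\chi^-$ shows that $\chi\ge0$, and we put $\psi=1+\chi$.

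For $M>0$ and $r>1$ the function $u=Mr^\gamma\psi$ satisfies $u^{1-p}\ge(Mr^\alpha)^{1-p}=M^{1-p}r^{2-s}$. Hence
$$-\Delta u=(\nu-\mu)r^{-2}u\ge(\nu-\mu)M^{1-p}r^{-s}u^p\quad\mbox{in }\ \C_\Omega^1,$$
and $u$ is a positive supersolution once $M$ is large.

\paragraph{Nonexistence.}
We first show that a supersolution dominates a large multiple of any function which vanishes on the boundary
of a subdomain and is nearly subharmonic inside.

\begin{lemma}\label{compare}
Let $u$ be a positive supersolution of \eqref{eq}, let $G\Subset\C_\Omega^\rho$ be a domain, and let $\eta>0$.
Suppose that $w\in C^2(\overline G)$ vanishes on $\partial G$ and satisfies
$$w>0,\qquad-\Delta w\le\eta|x|^{-s}w^p\quad\mbox{in }\ G.$$
Then $w\le(2^{1+|p|}\eta/c)^{1/(1-p)}\,u$ almost everywhere in $G$.
\end{lemma}

\begin{proof}
Put $m:=\essinf_G u/w$. Since $u$ is bounded away from zero on $G$, we have $0<m<\infty$, and also
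$u^p=u^{p-1}u\in L^2(G)$. Thus \eqref{weak} extends by density to all nonnegative $\varphi\in H_0^1(G)$.

Take $\varphi:=(2mw-u)^+\in H^1(G)$. It lies in $H_0^1(G)$ because $0\le\varphi\le2mw$, and it is nonzero by the
definition of $m$. Where $\varphi>0$ we have $mw\le u\le2mw$, and hence $u^p\ge2^{-|p|}m^pw^p$. Therefore
$$0<\int_G|\nabla\varphi|^2dx=\int_G\nabla(2mw-u)\cdot\nabla\varphi\,dx
\le\big(2m\eta-2^{-|p|}c\,m^p\big)\int_G|x|^{-s}w^p\varphi\,dx.$$
It follows that $m^{p-1}<2^{1+|p|}\eta/c$. As $w\le u/m$, the lemma is proved.
\end{proof}

From now on $\alpha\ge\alpha_+$. Then
$$\alpha(\alpha+N-2)\ge\lambda_1,\qquad\beta:=2\alpha+N-2\ge\alpha_+-\alpha_->0.$$
Fix an integer $k\ge1/(1-p)$, and let $0<\eps<\min\{1,\beta\}$. Choose a smooth domain $\Omega_\eps\Subset\Omega$
with $\lambda_\eps:=\lambda_1(\Omega_\eps)\le\lambda_1+\eps$. Any smooth $\Omega_\eps\Subset\Omega$ containing the
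support of a test function with Rayleigh quotient at most $\lambda_1+\eps$ will do; if $\Omega=S^{N-1}$, take
$\Omega_\eps=\Omega$. Let $\phi_\eps$ be the positive Dirichlet eigenfunction of $-\Delta_\omega$ on $\Omega_\eps$
with maximum $1$, extended by zero to the sphere. Our barrier is
\begin{equation}\label{barrier}
w_\eps:=r^\alpha\big(1-r^{-\beta}-\eps\log r\big)^k\phi_\eps(\omega).
\end{equation}
In the variable $t=\log r$ the bracket equals $g(t):=1-e^{-\beta t}-\eps t$. This function is concave, with $g(0)=0$,
$g'(0)>0$ and $g(+\infty)=-\infty$. So it is positive exactly on a bounded interval $(0,T_\eps)$. Set
$$G_\eps:=\{r\omega:\ 0<\log r<T_\eps,\ \omega\in\Omega_\eps\}.$$
The function $w_\eps$ is smooth on $\overline{G_\eps}$, positive in $G_\eps$ and zero on $\partial G_\eps$.

\begin{lemma}\label{sub}
In $G_\eps$ we have $-\Delta w_\eps\le\eps(1+k\beta)|x|^{-s}w_\eps^p$.
\end{lemma}

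\begin{proof}
Since $r^2\Delta=\partial_t^2+(N-2)\partial_t+\Delta_\omega$,
$$-\Delta w_\eps=r^{\alpha-2}\phi_\eps\Big[\big(\lambda_\eps-\alpha(\alpha+N-2)\big)g^k
-kg^{k-1}(g''+\beta g')-k(k-1)g^{k-2}(g')^2\Big].$$
Here $\lambda_\eps-\alpha(\alpha+N-2)\le\eps$, $\ g''+\beta g'=-\beta\eps$ and $0<g<1$. The square bracket is
therefore at most $\eps(1+k\beta)g^{k-1}$. Finally, $k-1\ge kp$ and $0<\phi_\eps\le1$ give
$$r^{\alpha-2}g^{k-1}\phi_\eps\le r^{\alpha p-s}g^{kp}\phi_\eps^p=r^{-s}w_\eps^p,$$
which proves the lemma.
\end{proof}

\paragraph{\it Conclusion of the nonexistence proof.}
Suppose that $u$ is a positive supersolution. By Remark \ref{scaling} we may take $\rho=1/2$, so that
$G_\eps\Subset\C_\Omega^\rho$. For $2<r<3$ and small $\eps$ the bracket in \eqref{barrier} exceeds
$\frac12(1-2^{-\beta})$. The two lemmas then give
$$\phi_\eps(\omega)\le C\eps^{1/(1-p)}u(r\omega)\quad\mbox{for a.e. }(r,\omega)\in(2,3)\times\Omega,$$
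with $C$ independent of $\eps$. Let $\eps\to0$ along a sequence. Since $u$ is finite almost everywhere,
$\phi_\eps\to0$ almost everywhere, and $\int\phi_\eps\,d\omega\to0$ by bounded convergence.

On the other hand, define $a>0$ by $a(a+N-2)=\lambda_1+1$. The function $h=r^a\phi_\eps$ is continuous and
nonnegative on $\R^N$, and $\Delta h\ge0$ wherever $h>0$. So $h$ is subharmonic in $\R^N$. Let $B$ be the unit ball
centred at a point of the sphere where $\phi_\eps=1$. The mean value inequality yields
$$|B|\le\int_Bh\,dx\le\int_{|x|<2}h\,dx=\frac{2^{a+N}}{a+N}\int\phi_\eps\,d\omega.$$
This contradiction proves Theorem \ref{Main}.\qed

\begin{remark}
For $0\le\alpha<\alpha_+$ the construction in \cite{KLMS} yields an exact solution, and one can be recovered
from ours. In the existence proof take $\gamma=\alpha$ and $M\ge1$ large. Then $1$ and $M\psi$ are an ordered sub- and
supersolution of $-\Delta_\omega v=\mu v+cv^p$ in $\Omega$. The right--hand side is Lipschitz on $[1,\infty)$, so
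monotone iteration gives a solution $v\in1+H_0^1(\Omega)$ between them. Then $r^\alpha v$ solves \eqref{eq}.
\end{remark}

\begin{remark}
We complete the picture with the case $N=2$, $\Omega=S^1$, in which $\alpha_\pm=0$. Here a positive supersolution
exists if and only if either $s>2$, or $s=2$ and $p<-1$. This is contained in \cite[Theorem 1.2]{LLM}, and can be
seen as follows.

For $0<\theta<1$ the function $u=(\log r)^\theta$ satisfies $-\Delta u=\theta(1-\theta)r^{-2}(\log r)^{\theta-2}$.
It is a supersolution for large $r$ if $s>2$, or if $s=2$ and $\theta(1-p)>2$. The last inequality can be
arranged when $p<-1$.

If $s<2$, then $\beta=2\alpha>0$ and the nonexistence proof above applies unchanged. There remains $s=2$,
$-1\le p<1$. For $0<\eps<1$ let $z$ solve
$$-z''=\frac{\eps z}{1+z^2},\qquad z(0)=0,\quad z'(0)=1.$$
Its orbit is the closed curve $(z')^2+\eps\log(1+z^2)=1$, so $z$ has a first positive zero $T$. From
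$|z''|\le\frac12$ we get $z(t)\ge t-t^2/4$ for $t\ge0$; thus $T\ge4$ and $z\ge\frac34$ on $[1,2]$. On $(0,T)$ we have
$-z''\le\eps\min\{z,1/z\}\le\eps z^p$. Apply Lemma \ref{compare} with $\rho=1/2$, $G=\{0<\log r<T\}$,
$w=z(\log r)$ and $\eta=\eps$. Letting $\eps\to0$ shows that a positive supersolution would be infinite almost
everywhere in $\{e<r<e^2\}$, which is impossible.
\end{remark}

\end{document}
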